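\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\title{\textsf{Ground states of moving atoms and ions in nonrelativistic QED:
a proof without photon mass}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\mn}{m_{\mathrm{n}}}
\newcommand{\me}{m_{\mathrm{e}}}
\newcommand{\Ebin}{E_{\mathrm{bin}}}
\newcommand{\Scl}{\Sigma_{\mathrm{cl}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vphi}{\varphi}
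\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Loss, Miyao, and Spohn proved that an atom coupled to the quantized radiation
field has a ground state at fixed total momentum $P$, for any coupling strength,
if a binding condition and an energy inequality hold and $|P|$ is less than the
mass of the nucleus. For ions an infrared cutoff is required. We give a short
and self-contained proof. It selects a minimizing sequence with as few photons
as possible and shows that this sequence has a nonzero weak limit point. No
ground state of a regularized Hamiltonian is needed. In the bound on $|P|$ the
mass of the nucleus is improved to the total mass.
\end{abstract}

\section{Introduction}

Consider a nucleus of mass $\mn$ and charge $Ze$ together with $N\ge1$ electrons
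of mass $\me$ and charge $-e$, and let $M=\mn+N\me$. As long as the particles
interact only through pair potentials, their center of mass moves freely, and
whether they bind does not depend on the total momentum $P$. The coupling to
photons changes this. The total momentum is still conserved, so that
\[
 H_N\cong\int^{\oplus}_{\R^3}H(P)\,\dd P ,
\]
but the dependence of $H(P)$ on $P$ is no longer trivial. Moreover
$E(P)=\inf\mathrm{spec}(H(P))$ belongs to the essential spectrum, because
photons can have arbitrarily little energy. One wants to know if $E(P)$ is
nevertheless an eigenvalue.

For one particle the question goes back to Fr\"ohlich \cite{Fr}. Atoms and ions
were treated at small coupling by Amour, Gr\'ebert, and Guillot \cite{AGG}, and
at arbitrary coupling by Loss, Miyao, and Spohn \cite{LMS}, whose theorem is our
subject. Their proof follows Griesemer, Lieb, and Loss \cite{GLL} and has two
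stages. First the photons receive a mass, and a partition of unity in Fock space
shows that the ground state energy is then a discrete eigenvalue. Afterwards the
mass is removed, with the help of exponential decay, bounds on derivatives in
the photon momenta, and the Rellich--Kondrachov theorem. For related models the
second stage has since been streamlined, see Hiroshima and Matte \cite{HM},
Hasler and Siebert \cite{HS}, and in particular the compactness criterion of
Hasler, Hinrichs, and Siebert \cite{HHS}. The shortest arguments known to us for
fiber Hamiltonians, those of \cite{HS,HHS}, still take the massive ground states
as their input.

We omit the first stage altogether and shorten the second. The proof rests on
three observations.\medskip\\
{\it {\rm (i)} Fewest photons.} Restrict the energy to states in a large ball
with at most $n$ photons, and lower $n$ as long as the infimum stays the same.
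At the final value of $n$ the states with at most $n-1$ photons lie above the
infimum by some $\mu>0$. The annihilation operator $a(k)$ maps into just these
states. Hence the pull-through formula can be solved for an {\it approximate}
eigenvector, provided its error is much smaller than $\mu$. The size of $\mu$ is
irrelevant, since the error is chosen afterwards.\medskip\\
{\it {\rm (ii)} Galilei boosts.} Boosting a trial state shows that the square
root of $E(P)-\inf E$ is Lipschitz continuous with an explicit constant. This
excludes Cherenkov radiation, also for the restricted problems, and replaces the
convexity analysis of \cite{LMS}.\medskip\\
{\it {\rm (iii)} Finitely many modes.} For the vectors $\psi$ chosen in (i),
$a(k)\psi$ is close to the coupling function times a function which is
equicontinuous away from $k=0$. Thus nearly all photons occupy a fixed finite
set of modes, and the sequence cannot tend weakly to zero. The polarization
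vectors are never differentiated, and a second moment bound for the electrons
suffices.\medskip

Several ingredients are borrowed. The pull-through formula at fixed momentum is
used in \cite{Fr}. Neutrality is exploited through the commutator with the
dipole moment, as in \cite{LMS}, see also \cite{BFS}. We estimate the resulting
term by the Schwarz inequality and settle for a bound of order $1/|k|$ on
$a(k)\psi$, as is done for a charge at rest in \cite{HS}. Excluding a vanishing
weak limit by means of a compact operator is the strategy of G\'erard
\cite{Ge2}. Models with a bounded photon number have been studied for their own
sake, e.g.\ in \cite{Ge1}, and a restriction on the energy in place of the
momentum appears in the work of Fr\"ohlich, Griesemer, and Schlein \cite{FGS}.
We are not aware of an earlier use of (i).

Section 2 contains the model and the results. The Lipschitz bound is derived in
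Section 3, and the existence of a ground state in Section 4. One version of the
theorem in \cite{LMS} expresses binding through cluster energies. The comparison
of thresholds needed for it is obtained there by reference to \cite{Gr}, which
in turn relies on \cite{GLL}. We prove it directly in Section 5. Essential
self-adjointness is checked in the appendix, so that no result of \cite{LMS} is
used.

\section{Definitions and main results}

\subsection{Fock space}

We set $\hbar=c=1$. Inner products and forms are linear in the second argument,
and we write $q(\psi)=q(\psi,\psi)$. Let $\F$ be the symmetric Fock space over
$\h=L^2(\R^3\times\{1,2\})$. The polarization index is suppressed and
$\int\dd k$ includes the sum over it. With $\omega(k)=|k|$ we put
\[
 \Nf=\dG(1),\quad \Hf=\dG(\omega),\quad \Pf=\dG(k),\quad \Phi(f)=a(f)+a(f)^*,
\]
where $a(f)=\int\overline{f(k)}a(k)\,\dd k$. The Schwarz inequality and the
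commutation relations give
\begin{equation}\label{field}
 \|\Phi(f)\psi\|\le2\|f\|_\omega\|(\Hf+1)^{1/2}\psi\|,\qquad
 \|f\|_\omega^2=\int(1+|k|^{-1})|f(k)|^2\,\dd k .
\end{equation}
If $\psi$ has finitely many photons, we regard $a\psi:k\mapsto a(k)\psi$ as an
element of $\h\otimes\F$. For every orthogonal projection $\Pi$ in $\h$,
\begin{equation}\label{count}
 \la\psi,\dG(\Pi)\psi\ra=\|(\Pi\otimes1)a\psi\|^2 .
\end{equation}

\subsection{The Hamiltonian}

Fix cutoffs $0\le\sigma<\kappa<\infty$, let $S=\{k:\sigma<|k|\le\kappa\}$, and
let $\epsilon(k)\perp k$ be measurable real polarization vectors. The vector
potential and the magnetic field are
\[
 A(x)=\Phi(\ex^{-\im k\cdot x}g),\quad
 B(x)=\Phi(-\im\,\ex^{-\im k\cdot x}k\wedge g),\quad
 g(k)=\frac{1_S(k)\,\epsilon(k)}{\sqrt{2(2\pi)^3|k|}} .
\]
The nucleus has index $0$, with $m_0=\mn$, $e_0=Ze$, $\sigma_0=0$. For
$j=1,\dots,N$ let $m_j=\me$, $e_j=-e$, and let $\sigma_j$ be the Pauli matrices
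of electron $j$. Put $\Hil=[\wedge^NL^2(\R^3;\mathbb{C}^2)]\otimes\F$. The
Pauli--Fierz Hamiltonian on $L^2(\R^3)\otimes\Hil$ is
\begin{equation}\label{Ham}
 H_N=\sum_{j=0}^NT_j+V+\Hf,\qquad
 T_j=\frac{\pi_j^2-e_j\sigma_j\cdot B(x_j)}{2m_j},\qquad
 \pi_j=p_j-e_jA(x_j),
\end{equation}
with $p_j=-\im\nabla_j$. The potential $V=\sum_{0\le i<j\le N}V_{ij}(x_i-x_j)$
is real, with one even function $V_{ij}$ for all electron pairs and one function
$V_{0j}$ for all $j$. The conditions on it are those of \cite{LMS}.
\begin{itemize}
\item[(V.1)] Each $V_{ij}$ is infinitesimally operator bounded relative to
$-\Delta$. (A single, sufficiently small relative bound is all we use.)
\item[(V.2)] $V_{ij}\in L^2_{\mathrm{loc}}(\R^3)$ and $V_{ij}(x)\to0$ as
$|x|\to\infty$.
\end{itemize}

The fiber Hamiltonian $H(P)$ acts in $\Hil$. It is given by (\ref{Ham}) with the
substitutions
\begin{equation}\label{subst}
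 x_0=0,\qquad p_0=P-\sum_{j=1}^Np_j-\Pf ,
\end{equation}
which are in force whenever we work in $\Hil$. We then write
$x=(x_1,\dots,x_N)$. Let $\D\subset\Hil$ be spanned by the vectors
$u\otimes a(f_1)^*\cdots a(f_n)^*\Omega$, $n\ge0$, where $\Omega$ is the vacuum
and $u,f_1,\dots,f_n$ are smooth with compact support.

\begin{Prop}\label{SA}
Assume (V.1). Then $H(P)$ is essentially self-adjoint on $\D$.
\end{Prop}
{\it Proof.} See Appendix \ref{AppSA}. $\Box$\medskip

The closure is again called $H(P)$, and $q_P$ is its form. By (\ref{field}),
$\|p_j\psi\|$ and $\|\pi_j\psi\|$ differ by at most $C\|(\Hf+1)^{1/2}\psi\|$.
The potential and the spin terms are infinitesimally form bounded relative to
$\sum_{j\ge1}p_j^2+\Hf$. Therefore, locally uniformly in $P$,
\begin{equation}\label{norm}
 C^{-1}\|\psi\|_+^2-C\|\psi\|^2\le q_P(\psi)\le C\|\psi\|_+^2,
\end{equation}
where
\[
 \|\psi\|_+^2=\sum_{j=1}^N\|p_j\psi\|^2+\|\Pf\psi\|^2+\|(\Hf+1)^{1/2}\psi\|^2 .
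\]
So all $q_P$ have the same domain $\Q$, the completion of $\D$ in $\|\cdot\|_+$.
Dropping $T_0\ge0$ one sees in the same way that
\[
 E_*=\inf_{P}E(P)>-\infty .
\]
The fiber decomposition is implemented by the unitary map
\[
 \Psi\mapsto\Psi_P(x)=(2\pi)^{-3/2}\int\ex^{-\im x_0\cdot(P-\Pf)}
 \Psi(x_0,x_0+x_1,\dots,x_0+x_N)\,\dd x_0 .
\]
Since $A(z)=\ex^{-\im z\cdot\Pf}A(0)\ex^{\im z\cdot\Pf}$, and likewise for $B$,
one has $\la\Psi,H_N\Psi\ra=\int q_P(\Psi_P)\,\dd P$. In particular
$E_N:=\inf\mathrm{spec}(H_N)\ge E_*$.

\subsection{Main results}

The ionization threshold at momentum $P$ is $\Sigma(P)=\lim_{R\to\infty}\Sigma_R(P)$,
where
\[
 \Sigma_R(P)=\inf\{q_P(\vphi)\,|\,\vphi\in\D,\ \|\vphi\|=1,\
 \vphi(x)=0\mbox{ for }|x|<R\}.
\]
In \cite{LMS} the factor $u$ in the definition of $\D$ is a sum of products of
one-electron test functions. This yields the same $H(P)$ and $\Sigma(P)$,
because a test function is a $C^2$-limit of such sums supported in any given
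neighborhood of its support.

For $\beta\subset\{0,\dots,N\}$ let $H_\beta=\sum_{j\in\beta}T_j+V_\beta+\Hf$ be
the Hamiltonian (\ref{Ham}) of the particles in $\beta$, with Fermi statistics
for its electrons, and let $E_\beta=\inf\mathrm{spec}(H_\beta)$. With
$\bar\beta$ the complement of $\beta$, the binding energy is
\[
 \Ebin=\Scl-E_N,\qquad
 \Scl=\min\{E_\beta+E_{\bar\beta}\,|\,\beta\ne\emptyset,\ \bar\beta\ne\emptyset\}.
\]
The energy inequality is the condition
\[
 E(0)\le E(P)\quad\mbox{for all }P\in\R^3.\tag{E.I.}
\]
In both theorems below the coupling $e$, the masses, and $\kappa$ are arbitrary.

\begin{Thm}\label{General}
Assume (V.1), and that $Z=N$ or $\sigma>0$. If
\[
 E(P)<\Sigma(P)\quad\mbox{and}\quad E(P)<E_*+M/2,
\]
then $H(P)$ has a ground state.
\end{Thm}

\begin{Thm}\label{Main}
Assume (V.1), (V.2), (E.I.), and that $Z=N$ or $\sigma>0$. Then $H(P)$ has a
ground state in each of the following cases.
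\begin{itemize}
\item[{\rm (i)}] $E(P)<\Sigma(P)$ and $|P|<M$.
\item[{\rm (ii)}] $\Ebin>0$ and $|P|<\min\{M,\sqrt{2M\Ebin}\}$.
\end{itemize}
\end{Thm}

\begin{rem}{\rm
Theorem \ref{Main} contains Theorems 2.4, 2.5, and 2.6 of \cite{LMS}. These have
$\mn$ in place of $M$, and they require (E.I.) for all small photon masses as
well.}
\end{rem}

\section{A property of the ground state energy}

Let $\X\ne\{0\}$ be a subspace of $\Q$ which is invariant under multiplication
by $\ex^{\im v\cdot(x_1+\dots+x_N)}$ for all $v\in\R^3$. Let $E_\X(P)$ be the
infimum of $q_P$ over the unit vectors of $\X$, and define the speed
$s_\X(P)\ge0$ by
\[
 E_\X(P)=E_*+\tfrac12Ms_\X(P)^2 .
\]

\begin{lemm}\label{Boost}
For all $P,k\in\R^3$ one has $|s_\X(P)-s_\X(P-k)|\le|k|/M$ and
\begin{equation}\label{cone}
 E_\X(P-k)-E_\X(P)\ge-s_\X(P)|k| .
\end{equation}
\end{lemm}
{\it Proof.} For a unit vector $\psi\in\X$ write
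$q_P(\psi)=E_*+\frac12Ms^2$ with $s\ge0$, and put
$u=M^{-1}\sum_{j=0}^N\la\psi,\pi_j\psi\ra$. Replacing $\psi$ by
$\psi_v=\ex^{\im\me v\cdot(x_1+\dots+x_N)}\psi$ and $P$ by $P+Mv$ shifts every
$\pi_j$, including $\pi_0$, by $m_jv$. Hence
\[
 0\le q_{P+Mv}(\psi_v)-E_*=\tfrac12M(s^2+2u\cdot v+v^2).
\]
The choice $v=-u$ shows that $|u|\le s$. For general $v$ it follows that
$s_\X(P+Mv)\le s+|v|$, and the infimum over $\psi$ gives the Lipschitz bound.
Now (\ref{cone}) follows from $b^2-a^2\ge2a(b-a)$. $\Box$

\section{Proof of Theorem \ref{General}}

\subsection{Choice of the minimizing sequence}

Fix $P$ as in the theorem. For integers $r\ge1$, $n\ge0$ let $\Q_{r,n}$ be the
closure in $\Q$ of the vectors in $\D$ which are supported in $|x|<r$ and have
at most $n$ photons. Put $E_{r,n}=E_{\Q_{r,n}}(P)$, and also $\Q_{r,-1}=\{0\}$,
$E_{r,-1}=\infty$. Every vector in $\D$ lies in $\Q_{r,r}$ for large $r$, so
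$E_{r,r}\to E(P)$.

Given $r$, let $n\le r$ be the {\it smallest} integer with $E_{r,n}=E_{r,r}$,
and set
\[
 \X=\Q_{r,n},\qquad \Y=\Q_{r,n-1},\qquad \mu=\min\{1,E_{r,n-1}-E_{r,n}\}>0 .
\]
On $\X$ we consider the forms
\[
 \ell_k(\vphi,\vphi')=q_{P-k}(\vphi,\vphi')+(|k|-E_{r,n})\la\vphi,\vphi'\ra,
 \qquad k\in\R^3 .
\]
The form $\ell_0$ is closed and has infimum $0$. It defines a self-adjoint
operator in $\overline\X$, the closure of $\X$ in $\Hil$, whose spectrum
contains $0$. We may therefore pick a unit vector $\psi=\psi_r\in\X$ and
$\eta\in\overline\X$ such that
\begin{equation}\label{Weyl}
 \ell_0(\vphi,\psi)=\la\vphi,\eta\ra\quad\mbox{for all }\vphi\in\X,
 \qquad \|\eta\|\le\mu/r^2 .
\end{equation}
Then $q_P(\psi_r)\to E(P)$, and $\|\psi_r\|_+$ is bounded by (\ref{norm}). For
the rest of this section $r$ is large, and constants $C$ do not depend on $r$
or on the photon momenta.

\begin{lemm}\label{Forms}
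For $\vphi,\vphi'\in\X$ and $|k|,|k'|\le\kappa$,
\begin{align}
 |(\ell_k-\ell_{k'})(\vphi,\vphi')|&\le C|k-k'|\,\|\vphi\|_+\|\vphi'\|_+,
 \label{lip}\\
 |k|\,\|\vphi\|_+^2+\ell_0(\vphi)&\le C\ell_k(\vphi).\label{coer}
\end{align}
For $\vphi\in\Y$ and all $k\in\R^3$,
\begin{equation}\label{gap}
 \mu\|\vphi\|^2\le C\ell_k(\vphi).
\end{equation}
\end{lemm}
{\it Proof.} The identity $H(P-k)=H(P)-k\cdot\pi_0/m_0+k^2/2m_0$ gives
(\ref{lip}). Since $E(P)<E_*+M/2$, there is a $\gamma>0$ with
$s_\X(P)\le1-\gamma$ for all large $r$. By (\ref{cone}),
\[
 \ell_k(\vphi)\ge\gamma|k|\,\|\vphi\|^2,\qquad \vphi\in\X,\ k\in\R^3 .
\]
For $|k|\le\kappa$ we also have $\|\vphi\|_+^2\le C(\ell_k(\vphi)+\|\vphi\|^2)$
by (\ref{norm}), and thus $|k|\,\|\vphi\|_+^2\le C\ell_k(\vphi)$. Together with
(\ref{lip}) for $k'=0$ this proves (\ref{coer}). On $\Y$ one has $\ell_0\ge\mu$,
so (\ref{gap}) follows from (\ref{coer}) if $|k|\le\kappa$. Otherwise it follows
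from $\ell_k\ge\gamma\kappa$. $\Box$

\subsection{Localization of the electrons}

Let $d=\sum_{j=1}^Ne_jx_j$ be the dipole moment.

\begin{lemm}\label{Loc}
The quantities $\||x|\psi\|$, $\||x|\pi_j\psi\|$ for $j=0,\dots,N$, and
$\ell_0(d_\nu\psi)$ for $\nu=1,2,3$ are bounded uniformly in $r$.
\end{lemm}
{\it Proof.} Let $w(x)$ be a fixed real, smooth, permutation symmetric function
with bounded gradient. Then $w\X\subset\X$, the commutators $[\pi_j,w]$ are
bounded functions, and $|w|\le Cr$ for $|x|\le r$. The IMS formula and
(\ref{Weyl}) yield
\[
 \ell_0(w\psi)=\mathrm{Re}\,\la w^2\psi,\eta\ra
 +\sum_{j=0}^N\frac1{2m_j}\|[\pi_j,w]\psi\|^2\le C .
\]
This applies to $w=d_\nu$. Next fix $R$ and $\delta>0$ with
$\Sigma_R(P)\ge E(P)+2\delta$, and take a radial $w\ge0$ with $w=0$ for
$|x|\le R$ and $w=|x|$ for $|x|\ge2R$. For large $r$,
$\delta\|w\psi\|^2\le\ell_0(w\psi)\le C$. Then $\|w\psi\|_+\le C$ by
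(\ref{norm}), and so $\|w\pi_j\psi\|\le C$. Finally $|x|\le w+2R$. $\Box$

\subsection{The pull-through formula}

From $a(k)\Pf=(\Pf+k)a(k)$, $a(k)\Hf=(\Hf+|k|)a(k)$,
$[a(k),\Phi(f)]=f(k)$, and $k\cdot g(k)=0$ one obtains on $\D$
\begin{equation}\label{pull}
 a(k)H(P)=\big(H(P-k)+|k|\big)a(k)-g(k)\cdot J(k),
\end{equation}
with the current
\[
 J(k)=\sum_{j=0}^N\frac{e_j}{m_j}\,\ex^{-\im k\cdot x_j}
 \Big(\pi_j+\frac{\im}{2}\,k\wedge\sigma_j\Big).
\]
By Lemma \ref{Loc}, for $|k|,|k'|\le\kappa$,
\begin{equation}\label{Jlip}
 \|J(k)\psi\|\le C,\qquad \|J(k)\psi-J(k')\psi\|\le C|k-k'| .
\end{equation}
Neutrality, resp.\ the infrared cutoff, enters only through the next lemma.

\begin{lemm}\label{Current}
For $k\in S$ and $\vphi\in\Y$, $\ |\la\vphi,J(k)\psi\ra|\le C\ell_k(\vphi)^{1/2}$.
\end{lemm}
{\it Proof.} If $\sigma>0$, then $\|\vphi\|^2\le C\ell_k(\vphi)$ on $S$ by
(\ref{coer}), and (\ref{Jlip}) suffices. Let $Z=N$. By (\ref{Jlip}) and
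(\ref{coer}), replacing $J(k)$ by $J(0)$ costs at most
$C|k|\,\|\vphi\|\le C\ell_k(\vphi)^{1/2}$. Since $\sum_{j\ge1}e_j=-e_0$,
\[
 \im[H(P),d]=\sum_{j=1}^Ne_j\Big(\frac{\pi_j}{m_j}-\frac{\pi_0}{m_0}\Big)=J(0)
\]
on $\D$, and by continuity in the sense of forms on $\X$. With (\ref{Weyl}) this
reads
\[
 \la\vphi,J_\nu(0)\psi\ra=\im\,\ell_0(\vphi,d_\nu\psi)-\im\,\la d_\nu\vphi,\eta\ra .
\]
The Schwarz inequality for the nonnegative form $\ell_0$ and Lemma \ref{Loc}
bound the first term by $C\ell_0(\vphi)^{1/2}$. The second is at most
$C\mu\|\vphi\|$. Now use (\ref{coer}), (\ref{gap}), and $\mu\le1$. $\Box$

\begin{Prop}\label{Photon}
There is a function $G:S\to\Hil^3$, depending on $r$, such that
\begin{equation}\label{Gbound}
 \|G(k)\|\le\frac{C}{|k|^{1/2}},\qquad
 \|G(k)-G(k')\|\le\frac{C|k-k'|}{|k|\,|k'|^{1/2}},
\end{equation}
and, with $g\cdot G=0$ outside $S$,
\begin{equation}\label{approx}
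 \int\|a(k)\psi-g(k)\cdot G(k)\|^2\,\dd k\le Cr^{-3}.
\end{equation}
\end{Prop}
{\it Proof.} For $k\in S$ the space $\Y$ is a Hilbert space with inner product
$\ell_k$, by (\ref{norm}) and (\ref{coer}). Lemma \ref{Current} and the Riesz
lemma provide $G_\nu(k)\in\Y$ with
\begin{equation}\label{Gdef}
 \ell_k(\vphi,G_\nu(k))=\la\vphi,J_\nu(k)\psi\ra\quad\mbox{for all }\vphi\in\Y,
 \qquad \ell_k(G_\nu(k))\le C .
\end{equation}
Hence $\|G_\nu(k)\|_+\le C|k|^{-1/2}$ by (\ref{coer}). For
$\vphi=G_\nu(k)-G_\nu(k')$ we get from (\ref{Gdef})
\[
 \ell_k(\vphi)=\la\vphi,(J_\nu(k)-J_\nu(k'))\psi\ra
 +(\ell_{k'}-\ell_k)(\vphi,G_\nu(k')).
\]
The left side is at least $C^{-1}|k|\,\|\vphi\|_+^2$. By (\ref{Jlip}) and
(\ref{lip}) the right side is at most $C|k-k'|\,|k'|^{-1/2}\|\vphi\|_+$. This
proves (\ref{Gbound}).

As the photon number is bounded on $\X$, the maps
$a:\X\to L^2_{\mathrm{loc}}(\dd k;\Y)$ and $a(f)^*:\Y\to\X$, $f\in C_0^\infty$,
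are continuous with respect to $\|\cdot\|_+$. Thus (\ref{pull}) extends by
continuity to
\[
 \ell_0(a(f)^*\vphi,\psi)=\int\overline{f(k)}\,
 \big\{\ell_k(\vphi,a(k)\psi)-\la\vphi,g(k)\cdot J(k)\psi\ra\big\}\,\dd k,
 \qquad\vphi\in\Y .
\]
By (\ref{Weyl}) the left side equals $\la\vphi,a(f)\eta\ra$. Put
$\zeta(k)=a(k)\psi-g(k)\cdot G(k)\in\Y$. Since $f$ is arbitrary and $\Y$ is
separable, we conclude that for almost every $k$
\[
 \ell_k(\vphi,\zeta(k))=\la\vphi,a(k)\eta\ra\quad\mbox{for all }\vphi\in\Y .
\]
Taking $\vphi=\zeta(k)$ and using (\ref{gap}) gives
$\|\zeta(k)\|\le C\mu^{-1}\|a(k)\eta\|$. The vector $\eta$ has at most $r$
photons, so $\|a\eta\|^2\le r\|\eta\|^2\le\mu^2r^{-3}$, and (\ref{approx})
follows. $\Box$

\subsection{Passage to the limit}

Let $\rho>0$. Divide $S\cap\{|k|\ge\rho\}$ into finitely many measurable cells
$I$ of diameter at most $\rho^2$, and pick points $k_I\in I$. Let $\Pi$ be the
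orthogonal projection in $\h$ onto the span of the functions $1_Ig_\nu$. It has
finite rank and does not depend on $r$. The function
$F=\sum_I1_I\,g\cdot G(k_I)$ lies in the range of $\Pi\otimes1$. By
(\ref{Gbound}), with $C$ independent of $\rho$,
\[
 \|g\cdot G-F\|^2\le C\int_{|k|<\rho}\frac{\dd k}{|k|^2}+C\rho\|g\|^2\le C\rho ,
 \qquad \|g\cdot G\|^2\le C\int_S\frac{\dd k}{|k|^2}\le C .
\]
In view of (\ref{count}) and (\ref{approx}) this implies
\[
 \la\psi_r,\dG(1-\Pi)\psi_r\ra\le C(\rho+r^{-3}),\qquad
 \la\psi_r,\Nf\psi_r\ra\le C .
\]
By Lemma \ref{Loc} the oscillator $h=\sum_{j\ge1}(p_j^2+x_j^2)$ has bounded
expectation in $\psi_r$, too. For $\lambda>0$ the product of commuting
projections
\[
 K=1(h\le\lambda)\,1(\Nf\le\lambda)\,\Gamma(\Pi)
\]
has finite rank, and
\[
 1-K\le\lambda^{-1}(h+\Nf)+\dG(1-\Pi).
\]
We can thus fix $\rho$ and $\lambda$ such that $\|K\psi_r\|^2\ge1/2$ for all
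large $r$. A subsequence of $\psi_r$ converges weakly in $\Q$ to some
$\psi_\infty$, and $\|K\psi_\infty\|^2\ge1/2$. The nonnegative form $q_P-E(P)$
is weakly lower semicontinuous on $\Q$, so it vanishes at $\psi_\infty\ne0$.
Therefore $\psi_\infty$ is a ground state. $\Box$

\section{Proof of Theorem \ref{Main}}

Part (ii) requires the following comparison of thresholds.

\begin{Prop}\label{Cluster}
Assume (V.1) and (V.2). Then $\Sigma(P)\ge\Scl$ for all $P$.
\end{Prop}
{\sf Proof of Theorem \ref{Main}}\\
Condition (E.I.) says that $s_\Q(0)=0$. Lemma \ref{Boost} then gives
$E(P)\le E_*+P^2/2M$. If $|P|<M$, this is less than $E_*+M/2$, and (i) follows
from Theorem \ref{General}. In case (ii),
\[
 E(P)<E_*+\Ebin\le E_N+\Ebin=\Scl\le\Sigma(P),
\]
so that (i) applies. $\Box$

\begin{rem}{\rm
If (E.I.) is dropped from the assumptions and $\Ebin>0$, the same reasoning
yields a ground state for all $P$ in the nonempty open set where
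$E(P)<E_*+\min\{M/2,\Ebin\}$.}
\end{rem}

It remains to prove Proposition \ref{Cluster}. As in \cite{DG,GLL,Gr} the
photons are localized by a second quantized isometry, and as in \cite{Gr} the
soft ones are set aside. We separate the clusters by a plane and estimate each
of them on its own.

\subsection{Two separated clusters}

We now work with $H_N$, so that $x_0$ is a variable again. The vectors $\Psi$
below are smooth with compact support in all particle positions and photon
momenta, and they have finitely many photons. We write
$\|\Psi\|_+^2=\sum_{j=0}^N\|p_j\Psi\|^2+\|(\Hf+1)^{1/2}\Psi\|^2$. With this norm
(\ref{norm}) holds for $H_N$ and, correspondingly, for each $H_\beta$.

\begin{lemm}\label{Split}
There is a function $\eps(L)$, tending to $0$ as $L\to\infty$, with the
following property for large $L$. Let $\beta,\bar\beta\neq\emptyset$,
$\nu\in\{1,2,3\}$, and $t\in\R$. Suppose that $\Psi$ is antisymmetric in the
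electrons of $\beta$ and in those of $\bar\beta$, and that on its support
$x_{j,\nu}\le t-2L$ for $j\in\beta$ and $x_{j,\nu}\ge t+2L$ for
$j\in\bar\beta$. Then
\[
 \la\Psi,H_N\Psi\ra\ge(E_\beta+E_{\bar\beta})\|\Psi\|^2-\eps(L)\|\Psi\|_+^2 .
\]
\end{lemm}
{\it Proof.} Let $y=\im\nabla_k$ be the photon position. Choose smooth functions
$\chi_1,\chi_2\ge0$ of $y_\nu$ with $\chi_1^2+\chi_2^2=1$ and
$|\chi_i'|\le C/L$, such that $\chi_1=1$ for $y_\nu\le t-L$ and $\chi_2=1$ for
$y_\nu\ge t+L$. Since $\omega^2=-\Delta_y$, the IMS formula gives
\[
 \Big\|\sum_i\chi_i\omega\chi_if\Big\|^2\le\sum_i\|\omega\chi_if\|^2
 \le\|(\omega+C/L)f\|^2,\qquad f\in\mathrm{dom}(\omega).
\]
If $X$ is symmetric, $Y\ge0$ is self-adjoint, and $\|Xf\|\le\|Yf\|$ on
$\mathrm{dom}(Y)$, then $X\le Y$ on $\mathrm{dom}(Y)$
\cite[Theorem V.4.12]{Kato}. Hence $\sum_i\chi_i\omega\chi_i\le\omega+C/L$. Let
$\theta=1(|k|>\rho)$ with $\rho>0$. The contractions $c_i=\chi_i\theta$ then
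satisfy
\begin{equation}\label{share}
 c_1^*\omega c_1+c_2^*\omega c_2\le\Big(1+\frac{C}{\rho L}\Big)\omega .
\end{equation}

Let $f$ be a component of $g$ or of $-\im k\wedge g$, and
$f_z=\ex^{-\im k\cdot z}f$ its translate by $z\in\R^3$. If $z_\nu\le t-2L$, then
$\chi_1=1$ within distance $L$ of $z$. From
$1-c_1^*=(1-\theta)+\theta(1-\chi_1)$ we get
\begin{equation}\label{tail}
 \|f_z-c_1^*f_z\|_\omega\le\|(1-\theta)f\|_\omega
 +(1+1/\rho)^{1/2}\|1(|y|\ge L)f\| .
\end{equation}
Let $\delta$ be the maximum of the right side over the six functions $f$. We let
$\rho=\rho(L)$ tend to zero so slowly that $\delta\to0$ and $\rho L\to\infty$.

The map $f\mapsto c_1f\oplus(1-c_1^*c_1)^{1/2}f$ is an isometry from $\h$ to
$\h\oplus\h$. Its second quantization is an isometry $U:\F\to\F\otimes\F$, which
commutes with the particle operators. Let the field operators act on the first
factor of $\F\otimes\F$. Then $a(f)U=Ua(c_1^*f)$ for $f\in\h$, and by normal
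ordering
\begin{gather*}
 U^*\Phi(f)U=\Phi(c_1^*f),\qquad
 U^*\Phi(f)^2U=\Phi(c_1^*f)^2+\|f\|^2-\|c_1^*f\|^2,\\
 U^*\Hf U=\dG(c_1^*\omega c_1).
\end{gather*}
We insert these identities into
\begin{align*}
 2m_j\la U\Psi,T_jU\Psi\ra={}&\|p_j\Psi\|^2
 -2e_j\mathrm{Re}\la Up_j\Psi,A(x_j)U\Psi\ra\\
 &+e_j^2\|A(x_j)U\Psi\|^2-e_j\la U\Psi,\sigma_j\cdot B(x_j)U\Psi\ra .
\end{align*}
For $j\in\beta$ and $\delta\le1$, (\ref{field}) and (\ref{tail}) show that
omitting $U$ changes each term by at most $C\delta\|\Psi\|_+^2$. Now apply the
form inequality $H_\beta\ge E_\beta$ to $U\Psi$, with the remaining particles
and the second Fock space as spectators. This gives
\[
 E_\beta\|\Psi\|^2\le\Big\la\Psi,\Big(\sum_{j\in\beta}T_j+V_\beta
 +\dG(c_1^*\omega c_1)\Big)\Psi\Big\ra+C\delta\|\Psi\|_+^2 .
\]
The same holds with $\bar\beta$ and $c_2$. We add the two inequalities and use
(\ref{share}). The potentials between the clusters, which are still missing, are
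bounded on the support of $\Psi$ by $\sum_{i<j}\sup_{|z|\ge4L}|V_{ij}(z)|$. This
tends to zero by (V.2). $\Box$

\subsection{Proof of Proposition \ref{Cluster}}

Let $\vphi\in\D$ be a unit vector vanishing for $|x|<R$. With a real, normalized
$f\in C_0^\infty(\R^3)$ put
\[
 \Psi(x_0,\dots,x_N)=f(x_0)\,\ex^{\im x_0\cdot(P-\Pf)}
 \vphi(x_1-x_0,\dots,x_N-x_0).
\]
Then $\|\Psi\|=1$ and, because $\int f\nabla f=0$,
\begin{equation}\label{lift}
 \la\Psi,H_N\Psi\ra=q_P(\vphi)+\|\nabla f\|^2/2m_0 .
\end{equation}
Define $L$ by $R=7LN\sqrt{3N}$. At each point of the support of $\Psi$ some
$|x_{j,\nu}-x_{0,\nu}|$ is at least $7LN$. For this $\nu$ the numbers
$x_{0,\nu},\dots,x_{N,\nu}$ leave a gap of length at least $7L$. The gap
contains a point of $L\mathbb{Z}$ at distance at least $3L$ from both ends.

Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$
on $[3,\infty)$. For $\alpha=(\beta,\nu,t)$ with $\beta,\bar\beta\ne\emptyset$
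and $t\in L\mathbb{Z}$ set
\[
 u_\alpha=\prod_{j\in\beta}\vartheta\Big(\frac{t-x_{j,\nu}}{L}\Big)
 \prod_{j\in\bar\beta}\vartheta\Big(\frac{x_{j,\nu}-t}{L}\Big).
\]
This family is locally finite, and we have just seen that
$\sum_\alpha u_\alpha^2\ge1$ on the support of $\Psi$. The gradient of
$u_\alpha$ vanishes unless $t$ is within $3L$ of some $x_{j,\nu}$, so
$\sum_\alpha|\nabla u_\alpha|^2\le C/L^2$. On the support of $\Psi$ the
functions $\xi_\alpha=u_\alpha(\sum_{\alpha'}u_{\alpha'}^2)^{-1/2}$ therefore
satisfy $\sum_\alpha\xi_\alpha^2=1$ and
$\sum_\alpha|\nabla\xi_\alpha|^2\le C/L^2$. Each $\xi_\alpha$ is symmetric
within its two clusters, so Lemma \ref{Split} applies to $\xi_\alpha\Psi$. By
the IMS formula, for large $L$,
\[
 \la\Psi,H_N\Psi\ra\ge\sum_\alpha\la\xi_\alpha\Psi,H_N\xi_\alpha\Psi\ra
 -\frac{C}{L^2}\ge\Scl-C\eps(L)\|\Psi\|_+^2-\frac{C}{L^2}.
\]
We use $\|\Psi\|_+^2\le C(\la\Psi,H_N\Psi\ra+C)$ and let $\|\nabla f\|\to0$ in
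(\ref{lift}). The result is
\[
 (1+C\eps(L))\,q_P(\vphi)\ge\Scl-C'\eps(L)-C'L^{-2}
\]
with constants independent of $\vphi$ and $R$. Take the infimum over $\vphi$ and
let $R\to\infty$. $\Box$

\appendix

\section{Proof of Proposition \ref{SA}}\label{AppSA}

We adapt an argument of K\"onenberg, Matte, and Stockmeyer \cite{KMS}, as
presented by Ku{\ss}maul \cite{Ku}. Nelson's commutator theorem
\cite[Theorem X.37]{RS} states that a symmetric operator $H$, defined on a core
of a self-adjoint $Y\ge1$, is essentially self-adjoint if on that core
\begin{equation}\label{Nelson}
 \|H\vphi\|\le C\|Y\vphi\|,\qquad
 |\mathrm{Im}\la H\vphi,Y\vphi\ra|\le C\la\vphi,Y\vphi\ra .
\end{equation}
For $\lambda\ge2$ let $Y_0=\sum_{j=0}^Np_j^2/2m_j+\lambda(\Hf+1)$, with $p_0$ as
in (\ref{subst}). In momentum space this is a multiplication operator, and $\D$
is a core for it. Since $k\cdot g=0$, the interaction in $H(P)$ equals
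\[
 W=\sum_{j=0}^N\frac{1}{2m_j}\big(-2e_jA(x_j)\cdot p_j+e_j^2A(x_j)^2
 -e_j\sigma_j\cdot B(x_j)\big)+V .
\]
By (\ref{field}), $\|A(x_j)\cdot p_j\vphi\|\le C\lambda^{-1/2}\|Y_0\vphi\|$. The
operators $A(x_j)^2$ and $B(x_j)$ are bounded relative to $\Hf+1$ and so
contribute at most $C\lambda^{-1}\|Y_0\vphi\|$. With (V.1) we obtain
$\|W\vphi\|\le\frac12\|Y_0\vphi\|$ for large $\lambda$. By the Kato--Rellich
theorem
\[
 Y=Y_0+W=H(P)+(\lambda-1)\Hf+\lambda
\]
is self-adjoint with core $\D$, and $Y\ge Y_0/2\ge1$. The first bound in
(\ref{Nelson}) holds for $H=H(P)$ because $\|Y_0\vphi\|\le2\|Y\vphi\|$. For the
second, note that $[H(P),Y]=(\lambda-1)[W,\Hf]$. Here $\Hf$ commutes with $V$
and all $p_j$, and $\im[\Hf,\Phi(f)]=\Phi(\im\omega f)$. By (\ref{field}) the
expectation of the commutator is therefore bounded by
$C\|\vphi\|_+^2\le C'\la\vphi,Y\vphi\ra$. The same argument applies to $H_N$ and
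$H_\beta$. $\Box$

\begin{thebibliography}{99}
\bibitem{AGG} L. Amour, B. Gr\'ebert, J.-C. Guillot, The dressed mobile atoms
and ions, arXiv:math-ph/0507052.
\bibitem{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, Spectral analysis for systems
of atoms and molecules coupled to the quantized radiation field, Commun. Math.
Phys. 207 (1999) 249--290.
\bibitem{DG} J. Derezi\'nski, C. G\'erard, Asymptotic completeness in quantum
field theory. Massive Pauli-Fierz Hamiltonians, Rev. Math. Phys. 11 (1999)
383--450.
\bibitem{Fr} J. Fr\"ohlich, Existence of dressed one electron states in a class
of persistent models, Fortschr. Phys. 22 (1974) 159--198.
\bibitem{FGS} J. Fr\"ohlich, M. Griesemer, B. Schlein, Asymptotic completeness
for Compton scattering, Commun. Math. Phys. 252 (2004) 415--476.
\bibitem{Ge1} C. G\'erard, Asymptotic completeness for the spin-boson model with
a particle number cutoff, Rev. Math. Phys. 8 (1996) 549--589.
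\bibitem{Ge2} C. G\'erard, On the existence of ground states for massless
Pauli-Fierz Hamiltonians, Ann. Henri Poincar\'e 1 (2000) 443--459.
\bibitem{Gr} M. Griesemer, Exponential decay and ionization thresholds in
non-relativistic quantum electrodynamics, J. Funct. Anal. 210 (2004) 321--340.
\bibitem{GLL} M. Griesemer, E. H. Lieb, M. Loss, Ground states in
non-relativistic quantum electrodynamics, Invent. Math. 145 (2001) 557--595.
\bibitem{HHS} D. Hasler, B. Hinrichs, O. Siebert, Non-Fock ground states in the
translation-invariant Nelson model revisited non-perturbatively,
arXiv:2302.06998.
\bibitem{HS} D. Hasler, O. Siebert, Ground states for translationally invariant
Pauli-Fierz models at zero momentum, arXiv:2007.01250.
\bibitem{HM} F. Hiroshima, O. Matte, Ground states and associated path measures
in the renormalized Nelson model, Rev. Math. Phys. 34 (2022) 2250002.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed.,
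Springer-Verlag, 1976.
\bibitem{KMS} M. K\"onenberg, O. Matte, E. Stockmeyer, Hydrogen-like atoms in
relativistic QED, arXiv:1207.5134.
\bibitem{Ku} V. Ku{\ss}maul, Self-adjointness of the standard model of
non-relativistic QED, arXiv:2606.16947.
\bibitem{LMS} M. Loss, T. Miyao, H. Spohn, Lowest energy states in
nonrelativistic QED: atoms and ions in motion, J. Funct. Anal. 243 (2007)
353--393. Theorem numbers refer to arXiv:math-ph/0605005.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics Vol. II,
Academic Press, New York, 1975.
\end{thebibliography}

\end{document}
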